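\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in,includeheadfoot]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\DeclareMathOperator{\dv}{div}

\begin{document}
\pagestyle{plain}
\title{A short proof of $C^{0}$-regularity for elliptic equations with distributional coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Liang, Wang and Zhou
(J. Differential Equations \textbf{470}, 114389, 2026) that weak solutions of
$-\Delta u+Vu=-\dv\vec f+g$ are continuous at a point where the distributional
data satisfy Dini decay conditions. Their a priori estimate is obtained in full.
The proof needs neither compactness nor approximation by linear functions. It
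rests on Gronwall's inequality and on the monotonicity of the $L^2$ averages of
a harmonic function and of its gradient. We also include a direct proof of their
companion result for Kato class data.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the pointwise continuity of weak solutions of
\begin{equation}\label{eq}
-\Delta u+Vu=-\dv\vec f+g\qquad\text{in }\Omega,
\end{equation}
where $\Omega\subset\mathbb R^n$ is a bounded domain, $n\ge3$, and $V$ and $g$
need not be functions.

Maz'ya and Verbitsky \cite{MV02,MV06} determined which distributional
coefficients give a bounded form on $W^{1,2}$. Jaye, Maz'ya and Verbitsky
\cite{JMV} constructed positive $W^{1,2}_{\rm loc}$ solutions for such
potentials under suitable form bounds. Continuity requires stronger assumptions.
For $V$ in the Kato class and $\vec f=0$, $g=0$, it was proved by Aizenman and
Simon \cite{AS}. Analytic proofs were given by Chiarenza, Fabes and Garofalo
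\cite{CFG}, Simader \cite{Si}, and Hinz and Kalf \cite{HK}.

For distributional data, Liang, Wang and Zhou \cite{LWZ} showed that Dini decay
of the form bounds on balls centered at a point gives continuity at that point,
with an explicit modulus. They treated boundary points in \cite{LWZb}. Our
purpose is to give a simpler proof of their main result, \cite[Theorem 1.1]{LWZ},
which we state in the following slightly more general form. The definitions are
recalled in Section \ref{s:not}.

\begin{thm}\label{main}
Let $V:W^{1,2}(\Omega)\to W^{-1,2}(\Omega)$ be bounded and linear, let
$\vec f\in L^2(\Omega)^n$ and $g\in W^{-1,2}(\Omega)$, and let
$u\in W^{1,2}(\Omega)$ be a weak solution of \eqref{eq}. Let $B_R\subset\Omega$,
and let $\omega_1,\omega_2\ge0$ be nondecreasing on $(0,R]$ with
$\int_0^R\omega_i(s)\,ds/s<\infty$. Suppose that, whenever $0<r\le R/2$,
$\psi\in W^{1,2}(\Omega)$, and $\varphi\in W^{1,2}_0(\Omega)$ is supported in
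$\overline B_r$,
\begin{align}
|\langle V\psi,\varphi\rangle|
&\le\omega_1(s)\Big(\frac{\|\psi\|_{L^2(B_s)}}{s-r}+\|\nabla\psi\|_{L^2(B_s)}\Big)
\|\nabla\varphi\|_{L^2(B_r)}\qquad(r<s\le2r),\label{hV}\\
\int_{B_r}|\vec f|^2\varphi^2\,dx
&\le\omega_2(r)^2\int_{B_r}|\nabla\varphi|^2\,dx,\label{hf}\\
|\langle g,\varphi\rangle|
&\le\frac{\omega_2(r)}{r^2}|B_r|^{\frac{n+2}{2n}}\|\nabla\varphi\|_{L^2(B_r)}.\label{hg}
\end{align}
Take any $\bar r\in(0,R]$ and any $\Lambda\ge\int_0^{\bar r}\omega_1(s)\,ds/s$,
and put
\[
A=\Big(\frac1{|B_{\bar r}|}\int_{B_R}u^2\,dx\Big)^{\frac12}
+\int_0^{\bar r}\frac{\omega_2(s)}s\,ds .
\]
Then there is a constant $K$ with $|K|\le CA$ such that, for $0<r\le\bar r$,
\begin{equation}\label{est}
\begin{aligned}
\Big(\frac1{|B_r|}\int_{B_r}|u-K|^2\,dx\Big)^{\frac12}
&\le CA\Big(\frac r{\bar r}+r\int_r^{\bar r}\frac{\omega_1(s)}{s^2}\,ds
+\int_0^r\frac{\omega_1(s)}s\,ds\Big)\\
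&\quad+C\Big(r\int_r^{\bar r}\frac{\omega_2(s)}{s^2}\,ds
+\int_0^r\frac{\omega_2(s)}s\,ds\Big).
\end{aligned}
\end{equation}
For $\bar r<r\le R$ the left side is at most $CA$. Here $C=C(n,\Lambda)$. The
right side of \eqref{est} tends to $0$ with $r$, so $u$ is continuous at $0$ in
the $L^2$ sense.
\end{thm}

\begin{rem}
In \cite[Theorem 1.1]{LWZ} the radius $\bar r\le R$ is fixed by
\[
C_0|B_1|^{\frac{n+2}{2n}}\Big(\omega_1(\bar r)
+\frac1{1-\lambda}\int_0^{\bar r}\frac{\omega_1(s)}s\,ds\Big)=\frac{\delta_0}{128},
\]
where $C_0,\delta_0>0$ and $\lambda\in(0,1)$ depend only on $n$, and the last
term of $A$ is replaced by
\[
\frac{4|B_1|^{\frac{n+2}{2n}}}{\delta_0}\Big(\omega_2(R)
+\frac1{1-\lambda}\int_0^R\frac{\omega_2(s)}s\,ds\Big).
\]
Whatever the values of these three constants, we may then take
$\Lambda=\Lambda(n)$, and our $A$ is at most a dimensional multiple of theirs.
So Theorem \ref{main} contains their statement, with $C=C(n)$. The two lines of
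\eqref{est} are their $\Omega_1(r)$ and $\Omega_2(r)$. We do not need
$\Lambda$ to be small, nor $\omega_i$ to be continuous or subadditive.
\end{rem}

For completeness we also prove the second result of that paper,
\cite[Theorem 1.2]{LWZ}. The bound below implies the one given there, which has
$\|u\|_{L^2(B_1)}+\|\vec f\|_{L^2(B_1)}$ in place of $\|u\|_{L^1(B_1)}$.

\begin{thm}\label{kato}
There is $\delta=\delta(n)>0$ with the following property. Let $V,g\in K(B_1)$
and $\vec f\in K^1(B_1)$, with $\|V\|_{K(B_1)}\le\delta$. Then every weak
solution $u\in W^{1,2}(B_1)$ of \eqref{eq} in $B_1$ has a continuous
representative, and
\[
\|u\|_{L^\infty(B_{1/2})}\le
C(n)\big(\|u\|_{L^1(B_1)}+\|\vec f\|_{K^1(B_1)}+\|g\|_{K(B_1)}\big).
\]
\end{thm}

The proof of Theorem \ref{main} in \cite{LWZ} follows Caffarelli's perturbation
scheme \cite{Ca}. A compactness lemma yields an approximating linear function at
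each scale. The equation for the remainder is rescaled, and the constant terms,
the slopes and the errors are estimated together. Linear functions enter in order
to reach the rate $r$ in \eqref{est}.

We avoid this scheme by estimating the size of $u$ and $\nabla u$ instead of
their distance from polynomials. The $L^2$ averages of a harmonic function and of
its gradient do not increase when the ball shrinks. Hence halving the radius adds
an error to the averages of $u$ and $\nabla u$, but multiplies them by no
constant. Gronwall's inequality then bounds $u$ in the mean. Once this is known,
the $L^2$ average of $\nabla u$ on $B_t$ is at most a constant times
\[
\frac A{\bar r}+\int_t^{\bar r}\frac{A\omega_1(s)+\omega_2(s)}{s^2}\,ds,
\]
and the integral of this expression over $0<t<r$ is exactly the modulus in
\eqref{est}.

The ingredients are classical. Comparison with the harmonic replacement belongs
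to the method of Morrey \cite{Mo} and Campanato \cite{Cam}. The closest argument
we know is that of David and Toro \cite[Section 2]{DT}, who use the
subharmonicity of $|\nabla h|^2$ in this way to prove a log-Lipschitz bound for
almost minimizers of a free boundary functional. Here we apply the idea to $u$
and $\nabla u$ together, which is what controls the term $Vu$. Our energy
estimate is Caccioppoli's inequality combined with the usual absorption in a
weighted interior norm, as in \cite{GT}. For Theorem \ref{kato} we adapt the local
representation method of \cite{Si,HK}, and claim no novelty for that approach. No
result of \cite{LWZ} is used.

Section \ref{s:not} fixes the notation, and Section \ref{s:lem} contains the
energy estimate and the key lemma. Theorem \ref{main} is proved in Section
\ref{s:dini}. Theorem \ref{kato} is proved, independently, in Section
\ref{s:kato}.

\section{Notations and weak solutions}\label{s:not}

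We write $B_r(x)$ for the open ball of radius $r$ about $x$, and $B_r=B_r(0)$.
Functions in $W^{1,2}_0(B_r)$ are extended by zero. For scalar or vector valued
$v$ we put
\[
[v]_r=\Big(\frac1{|B_r|}\int_{B_r}|v|^2\,dx\Big)^{\frac12},
\qquad\text{so that}\qquad
[v]_t\le(r/t)^{\frac n2}[v]_r\quad\text{for }0<t\le r.
\]

\begin{df}
Let $\langle\cdot,\cdot\rangle$ be the pairing of $W^{1,2}_0(\Omega)$ with its
dual $W^{-1,2}(\Omega)$. In Theorem \ref{main}, $u$ is a weak solution of
\eqref{eq} if
\begin{equation}\label{weak}
\int_\Omega\nabla u\cdot\nabla\varphi\,dx+\langle Vu,\varphi\rangle
=\int_\Omega\vec f\cdot\nabla\varphi\,dx+\langle g,\varphi\rangle
\qquad\text{for all }\varphi\in W^{1,2}_0(\Omega).
\end{equation}
\end{df}

\begin{df}
For $\alpha\in\{1,2\}$, a scalar or vector valued $q\in L^1(B_1)$ belongs to
$K^\alpha(B_1)$ if
\[
\eta_q(r)=\sup_{x\in B_1}\int_{B_1\cap B_r(x)}\frac{|q(y)|}{|x-y|^{n-\alpha}}\,dy
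\longrightarrow0\qquad\text{as }r\to0.
\]
We put $\|q\|_{K^\alpha(B_1)}=\eta_q(2)$. The Kato class is $K=K^2$. In Theorem
\ref{kato} the pairings in \eqref{weak} are Lebesgue integrals, so that
$Vu\in L^1_{\rm loc}(B_1)$, and only test functions in $C_c^\infty(B_1)$ are
needed.
\end{df}

\section{Energy estimate and key lemma}\label{s:lem}

In this section the hypotheses of Theorem \ref{main} are in force, and $C$
depends only on $n$. Set
\[
N(r)=[u]_r+r[\nabla u]_r,\qquad e(r)=\omega_1(r)N(r)+\omega_2(r).
\]

Let $0<r\le R/4$ and $r<s\le2r$. Applying \eqref{hf} on $B_{2r}$ to
$\min\{1,(2-|x|/r)_+\}$ gives
$\|\vec f\|_{L^2(B_r)}\le Cr^{\frac n2-1}\omega_2(2r)$. Together with
\eqref{weak}, \eqref{hV} and \eqref{hg}, this yields
\begin{equation}\label{defect}
\Big|\int_{B_r}\nabla u\cdot\nabla\varphi\,dx\Big|
\le\mu(r,s)\|\nabla\varphi\|_{L^2(B_r)}
\qquad\text{for all }\varphi\in W^{1,2}_0(B_r),
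\end{equation}
where
\[
\mu(r,s)=\omega_1(s)\Big(\frac{\|u\|_{L^2(B_s)}}{s-r}+\|\nabla u\|_{L^2(B_s)}\Big)
+Cr^{\frac n2-1}\omega_2(2r).
\]
This is all we shall use about the equation. The first lemma is needed at one
scale only, to start the argument.

\begin{lm}[Energy estimate]\label{energy}
If $0<\rho\le R/8$ and $\omega_1(2\rho)\le\frac16$, then
$N(\rho)\le C\big([u]_{2\rho}+\omega_2(4\rho)\big)$.
\end{lm}

\begin{proof}
Let $S=\sup_{0<t<2\rho}(2\rho-t)\|\nabla u\|_{L^2(B_t)}$, which is finite. Given
$t\in(0,2\rho)$, put
\[
d=(2\rho-t)/3,\qquad r=t+d,\qquad s=t+2d .
\]
Then $r<s\le2r$ and $s-r=2\rho-s=d$. Take a Lipschitz function $0\le\zeta\le1$
with $\zeta=1$ on $B_t$, $\zeta=0$ outside $B_r$ and $|\nabla\zeta|\le1/d$. Write
$X=\|\nabla(\zeta u)\|_{L^2}$ and $Y=\|u\nabla\zeta\|_{L^2}$. Since
$\nabla(\zeta^2u)=\zeta\big(\nabla(\zeta u)+u\nabla\zeta\big)$, inequality
\eqref{defect} gives
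\[
X^2-Y^2=\int_{B_r}\nabla u\cdot\nabla(\zeta^2u)\,dx\le\mu(r,s)(X+Y).
\]
Hence $X\le Y+\mu(r,s)$, and therefore
\[
d\,\|\nabla u\|_{L^2(B_t)}\le\|u\|_{L^2(B_{2\rho})}
+\tfrac16\big(\|u\|_{L^2(B_{2\rho})}+S\big)+C\rho^{\frac n2}\omega_2(4\rho).
\]
The supremum of the left side over $t$ is $S/3$. Thus
$S\le7\|u\|_{L^2(B_{2\rho})}+C\rho^{\frac n2}\omega_2(4\rho)$, and the lemma
follows from $\rho\|\nabla u\|_{L^2(B_\rho)}\le S$.
\end{proof}

\begin{lm}[Key lemma]\label{key}
For $0<t\le\rho\le R/2$,
\begin{equation}\label{keyest}
N(t)\le CN(\rho)+C\int_t^\rho\frac{e(s)}s\,ds,\qquad
[\nabla u]_t\le C[\nabla u]_\rho+C\int_t^\rho\frac{e(s)}{s^2}\,ds .
\end{equation}
\end{lm}

\begin{proof}
For $0<r\le R/4$ write $u=h+v$ in $B_r$, with $h$ harmonic and
$v\in W^{1,2}_0(B_r)$. Then
$\int_{B_r}|\nabla v|^2=\int_{B_r}\nabla u\cdot\nabla v$. By Poincar\'e's
inequality and \eqref{defect} with $s=2r$,
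\[
[v]_r\le Cr[\nabla v]_r\le Ce(2r).
\]
The function $h^2$ is subharmonic, so $[h]_{r/2}\le[h]_r$ and
\[
[u]_{r/2}\le[h]_r+[v]_{r/2}\le[u]_r+(1+2^{\frac n2})[v]_r .
\]
The same holds for the gradients, because $|\nabla h|^2$ is subharmonic too.
Consequently
\[
N(r/2)\le N(r)+Ce(2r),\qquad
[\nabla u]_{r/2}\le[\nabla u]_r+C\frac{e(2r)}{2r}.
\]

Both inequalities have the form $F(r/2)\le F(r)+G(2r)$, where $F$ satisfies
$F(a)\le(b/a)^{n/2}F(b)$ for $a\le b$. This last property already gives
\eqref{keyest} when $t\ge\rho/4$. When $t<\rho/4$, integrate against $dr/r$ over
$2t<r<\rho/2$ and cancel the common part:
\[
\int_t^{2t}F(s)\,\frac{ds}s\le\int_{\rho/4}^{\rho/2}F(s)\,\frac{ds}s
+\int_{4t}^\rho G(s)\,\frac{ds}s .
\]
The left side is at least $F(t)/C$, and the first term on the right is at most
$CF(\rho)$.
\end{proof}

\section{Continuity under Dini decay conditions}\label{s:dini}

\begin{proof}[Proof of Theorem \ref{main}]
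From now on $C=C(n,\Lambda)$. Put $\rho=\frac18e^{-6\Lambda}\bar r$ and
$\sigma=A\omega_1+\omega_2$.

\medskip
\noindent\textbf{Step 1: $N$ is bounded.}
As the $\omega_i$ are nondecreasing,
\[
\omega_1(2\rho)\ln\frac{\bar r}{2\rho}\le\Lambda,\qquad
\omega_2(4\rho)\ln2\le A .
\]
Thus $\omega_1(2\rho)\le\frac16$, and Lemma \ref{energy} gives $N(\rho)\le CA$.
The first inequality in \eqref{keyest} becomes
\[
N(t)\le CA+C\int_t^\rho\frac{\omega_1(s)}s\,N(s)\,ds,\qquad0<t\le\rho .
\]
Since $N$ is continuous on $(0,\rho]$ and $\int_0^\rho\omega_1(s)\,ds/s\le\Lambda$,
Gronwall's inequality gives $N\le CA$ on $(0,\rho]$.

\medskip
\noindent\textbf{Step 2: $[\nabla u]_t$ is integrable in $t$.}
By Step 1, $e(s)\le C\sigma(s)$ for $s\le\rho$. The second inequality in
\eqref{keyest} becomes
\[
[\nabla u]_t\le\frac{CA}{\bar r}+C\int_t^{\bar r}\frac{\sigma(s)}{s^2}\,ds,
\qquad0<t\le\rho .
\]
By Fubini's theorem, for $0<r\le\rho$,
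\begin{equation}\label{int}
\int_0^r[\nabla u]_t\,dt\le CA\frac r{\bar r}
+C\int_0^{\bar r}\min\{r,s\}\frac{\sigma(s)}{s^2}\,ds .
\end{equation}
The right side is that of \eqref{est}. Since
$\int_0^{\bar r}\sigma(s)\,ds/s\le(\Lambda+1)A$, it is at most $CA$, and it tends
to $0$ with $r$ by dominated convergence.

\medskip
\noindent\textbf{Step 3: The constant $K$.}
Let $u_t(x)=u(tx)$ for $x\in B_1$. Then
\begin{equation}\label{dil}
[u_r-u_t]_1\le\int_t^r[\nabla u]_s\,ds,\qquad0<t<r\le\rho .
\end{equation}
For smooth $u$ this is Minkowski's inequality applied to
$u(rx)-u(tx)=\int_t^rx\cdot\nabla u(sx)\,ds$, and it extends to
$W^{1,2}(B_\rho)$ by density. By \eqref{int} and \eqref{dil}, $u_t$ has a limit
$K$ in $L^2(B_1)$ as $t\to0$. The integrability in \eqref{int} also forces
$[\nabla u_t]_1=t[\nabla u]_t$ to tend to $0$ along some sequence $t\to0$. Hence
$K$ is a constant. Letting $t\to0$ in \eqref{dil}, we obtain
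\[
[u-K]_r\le\int_0^r[\nabla u]_s\,ds,\qquad0<r\le\rho,
\]
which by \eqref{int} proves \eqref{est} for these $r$. In particular
$|K|\le[u]_\rho+[u-K]_\rho\le CA$.

Finally, for $\rho<r\le R$ we have
$[u-K]_r\le(\bar r/\rho)^{n/2}A+|K|\le CA$. This is the stated bound for
$r>\bar r$. It also gives \eqref{est} for $\rho<r\le\bar r$, because there
$r/\bar r\ge\frac18e^{-6\Lambda}$.
\end{proof}

\section{Continuity under Kato conditions}\label{s:kato}

\begin{proof}[Proof of Theorem \ref{kato}]
In this proof all constants depend only on $n$. Put
\[
M=\|u\|_{L^1(B_1)}+\|\vec f\|_{K^1(B_1)}+\|g\|_{K(B_1)}.
\]

\medskip
\noindent\textbf{Step 1: A mean value inequality.}
Let $\Gamma=c_n|x|^{2-n}$ be the fundamental solution of $-\Delta$. Fix
$\chi\in C_c^\infty(B_1)$ equal to $1$ near $0$, and put
$\Gamma_r(x)=\chi(x/r)\Gamma(x)$. Then $|\Gamma_r|\le C|x|^{2-n}$,
$|\nabla\Gamma_r|\le C|x|^{1-n}$ and $-\Delta\Gamma_r=\delta_{\{0\}}-\phi_r$,
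where $\delta_{\{0\}}$ is the Dirac mass, $\phi_r\in C_c^\infty(B_r)$ and
$|\phi_r|\le Cr^{-n}$. Convolving \eqref{eq} with $\Gamma_r$ gives
\[
u-\phi_r*u=\Gamma_r*(g-Vu)-\sum_{i=1}^n\partial_i\Gamma_r*f_i
\qquad\text{in }B_{1-r}.
\]
Both sides are locally integrable. So for almost every $x\in B_1$ and all
rational $r\in(0,1-|x|)$,
\begin{equation}\label{mv}
|u(x)-\phi_r*u(x)|\le C\int_{B_r(x)}
\Big(\frac{|g(y)|+|V(y)u(y)|}{|x-y|^{n-2}}
+\frac{|\vec f(y)|}{|x-y|^{n-1}}\Big)dy .
\end{equation}

\medskip
\noindent\textbf{Step 2: Local boundedness.}
Fix $\tau\in(0,1)$ and let $d(x)=(\tau-|x|)_+$ and $w=d^n|u|$, so that
$Vw\in L^1(B_1)$. For $x\in B_\tau$, use \eqref{mv} with a rational
$r\in[d(x)/4,d(x)/2]$ and multiply by $d(x)^n$. Since $d\ge d(x)/2$ on $B_r(x)$,
there is $C_1=C_1(n)$ such that
\[
w\le C_1M+Tw\quad\text{a.e. in }B_1,\qquad\text{where}\quad
Tw(x)=C_1\int_{B_1}\frac{|V(y)|\,w(y)}{|x-y|^{n-2}}\,dy .
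\]
Take $\delta=1/(2C_1)$, so that $T1\le\frac12$, and let $z=(w-2C_1M)_+$. Then
$Tw\le C_1M+Tz$, and hence $z\le Tz$ almost everywhere. The kernel
$|x-y|^{2-n}$ is symmetric, so
\[
\int_{B_1}|V|z\le\int_{B_1}|V|\,Tz=\int_{B_1}|V|z\,T1
\le\frac12\int_{B_1}|V|z<\infty .
\]
Thus $Vz=0$ almost everywhere, which gives $Tz=0$ and then $z=0$. Letting
$\tau\to1$, we find $(1-|x|)^n|u(x)|\le2C_1M$ almost everywhere. This contains
the stated estimate.

\medskip
\noindent\textbf{Step 3: Continuity.}
For $\tau\in(0,1)$ and rational $0<r<(1-\tau)/2$, inequality \eqref{mv} gives
\[
\|u-\phi_r*u\|_{L^\infty(B_\tau)}\le
C\big(\eta_g(r)+\eta_{\vec f}\,(r)+\eta_V(r)\|u\|_{L^\infty(B_{(1+\tau)/2})}\big).
\]
By Step 2 the right side tends to $0$ with $r$. So the smooth functions
$\phi_r*u$ converge locally uniformly in $B_1$ to a representative of $u$.
\end{proof}

\end{document}
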